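# Kähler differentials of pure extensions by division with remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novacoski and Spivakovsky proved that the module of Kähler differentials of a pure defect, branched pure or purely inertial extension of valued fields is an explicit quotient $I_\alpha/I_\beta$. We give a short proof from the definitions. The universal derivation is $f(\eta)\mapsto f'(\eta)$, and its Leibniz rule follows from one division with remainder, evaluated at a point of the ground field. The proof needs no key polynomials, no presentation of the valuation ring and no direct limit of modules of differentials. We also give a direct proof of their criterion for the module to vanish.

## 1. The theorem

Let $(L|K,v)$ be an extension of valued fields with $L=K(\eta)$ of degree $n\ge2$. Let $g$ be the monic minimal polynomial of $\eta$. Write $\mathcal O_K\subseteq\mathcal O_L$ for the valuation rings, $Kv\subseteq Lv$ for the residue fields, and $\Omega=\Omega_{\mathcal O_L|\mathcal O_K}$. For $c\in K$ and $b_k\in K$, put
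$$
\gamma_c=v(\eta-c),\qquad \nu_c\Big(\sum_k b_k(x-c)^k\Big)=\min_k\,(vb_k+k\gamma_c).
$$
A statement holds *for $c$ close to $\eta$* if, for some $c_0\in K$, it holds whenever $\gamma_c\ge\gamma_{c_0}$. Finitely many such statements hold simultaneously.

Following [NS], we consider two cases.

* **Pure immediate.** Here $vL=vK$ and $Lv=Kv$, and for each $f\in K[x]$ of degree $<n$, the value $vf(c)$ is constant for $c$ close to $\eta$. The extension is called *pure defect* if $v|_K$ extends uniquely to $L$, and *branched pure* otherwise.
* **Purely inertial.** Here $\eta\in\mathcal O_L$, and its residue $\bar\eta$ has degree $n$ over $Kv$.

Fix any $C\subseteq K$ such that $\{\gamma_c: c\in C\}$ is cofinal in $\{\gamma_c:c\in K\}$. The modules of [NS] attached to the family $(x-c)_{c\in C}$ are
$$
\begin{aligned}
I_\alpha&=\{u\in L: vu\ge-\gamma_c\text{ for some }c\in C\},\\
I_\beta&=\{u\in L: vu\ge vg'(\eta)-\nu_c(g)\text{ for some }c\in C\}.
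\end{aligned}
$$

**Theorem 1** ([NS, Theorem 5.10]). *In both cases $I_\beta\subseteq I_\alpha$, and there is an isomorphism of $\mathcal O_L$-modules*
$$
\Omega\xrightarrow{\ \sim\ } I_\alpha/I_\beta,\qquad d(f(\eta))\longmapsto f'(\eta)+I_\beta,
$$
*where $f\in K[x]$, $\deg f<n$ and $f(\eta)\in\mathcal O_L$.*

There is no assumption on rank, characteristic, separability or henselianity.

## 2. Earlier proofs and what is new

Computations in prime degree are due to Thatte [T] and to Cutkosky, Kuhlmann and Rzepka [CKR]. In arbitrary degree I know of two routes to Theorem 1.

**By generators and relations.** The proof in [NS] obtains a complete sequence of key polynomials from [NS18, Corollary 3.4] and shows that complete sequences generate $\mathcal O_L$. It then presents $\mathcal O_L$ as a quotient of a polynomial ring with one variable for each $c\in C$. Finally, it gives generators for the ideal of relations and applies the conormal sequence. The generation step was shortened in [N24]. Presentations of this kind are studied in detail in [NS25].

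**By a direct limit.** Theorem 1.1 of [CKR] computes the differentials of an integral extension that is a suitable increasing union of monogenic rings. Novacoski [N26, Proposition 2.1 and the discussion after it] checks its hypotheses and recovers Theorem 1 for separable pure defect extensions. This is the shortest derivation I know. It takes the limit theorem of [CKR] as an input, and it defines purity by the property $\nu_c(f)=vf(\eta)$, which we prove. It does not cover branched extensions, where $\mathcal O_L$ is not integral over $\mathcal O_K$.

Both routes need all the relations among a set of generators, for $\mathcal O_L$ or for each of its monogenic subrings in the union. **The new point is that no ideal of relations has to be determined.** Each element of $L$ has a unique representative of degree $<n$, so differentiating that representative is automatically well defined. Only the Leibniz rule needs checking. Its error is $q(\eta)g'(\eta)$, where $q$ is a quotient on division by $g$, and substituting $x=c$ shows that this error lies in $I_\beta$. The argument is the same for branched, unibranched and inseparable extensions.

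The elements $t_c$ below and their transition formula are those of [CKR, NS, N26], and the resulting isomorphism is the map of [NS]. Lemma 2 uses the classical factorization argument for pseudo-convergent sequences, which goes back to Ostrowski [O]. No result from these papers is assumed.

## 3. Proof of Theorem 1

### The purely inertial case

This case is classical. Since $1,\bar\eta,\dots,\bar\eta^{n-1}$ are linearly independent over $Kv$, we have $v(\sum_{k<n}b_k\eta^k)=\min_k vb_k$ for $b_k\in K$. So $1,\eta,\dots,\eta^{n-1}$ is an $\mathcal O_K$-basis of $\mathcal O_L$. Hence $g\in\mathcal O_K[x]$ and $\mathcal O_L=\mathcal O_K[x]/(g)$. Thus $\Omega\cong\mathcal O_L/g'(\eta)\mathcal O_L$, with $d\eta\mapsto1$.

Also $\gamma_c=\min(0,vc)$, so $C$ meets $\mathcal O_K$. We have $\nu_c(g)\le n\gamma_c\le0$, with equalities for $c\in\mathcal O_K$. Therefore $I_\alpha=\mathcal O_L$ and $I_\beta=g'(\eta)\mathcal O_L$, as required.

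### The pure immediate case

For $c\in K$, choose $a_c\in K$ with $va_c=\gamma_c$, and put
$$
t_c=(\eta-c)/a_c\in\mathcal O_L .
$$
Then $\nu_c(f)$ is the least value of a coefficient of $f(c+a_cT)\in K[T]$. The values $\gamma_c$ have no maximum: if $b\in\mathcal O_K$ has the same residue as $t_c$, then $\gamma_{c+a_cb}>\gamma_c$.

**Lemma 2.** *Let $f\in K[x]$. For $c$ close to $\eta$ we have $\nu_c(f)=vf(c)$. If $\deg f<n$, this value also equals $vf(\eta)$.*

*Proof.* We may assume $f\neq0$. Extend $v$ to an algebraic closure of $L$ and write $f=\lambda\prod_j(x-\theta_j)$. Since the $\gamma_c$ have no maximum, $\gamma_c$ differs from every $v(\eta-\theta_j)$ for $c$ close to $\eta$. Then
$$
v(c-\theta_j)=\min\{\gamma_c,\ v(\eta-\theta_j)\}.\tag{1}
$$
In particular $v(c-\theta_j)\le va_c$. So the constant coefficient of
$$
f(c+a_cT)=f(c)\prod_j\Big(1+\frac{a_c}{c-\theta_j}\,T\Big)
$$
has least value. This is the first assertion.

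Each value (1) is a nondecreasing function of $\gamma_c$. If $\deg f<n$, their sum $vf(c)-v\lambda$ is constant for $c$ close to $\eta$, so each of them is constant. As $\gamma_c$ can always be increased, the minimum in (1) must be $v(\eta-\theta_j)$. Summing gives $vf(c)=vf(\eta)$. ∎

We now construct two mutually inverse maps.

**Step 1: a map $I_\alpha/I_\beta\to\Omega$.** If $c,e\in K$ and $\gamma_c\le\gamma_e$, then
$$
t_c=\frac{a_e}{a_c}\,t_e+\frac{e-c}{a_c},
$$
with both coefficients in $\mathcal O_K$. So $dt_c=(a_e/a_c)\,dt_e$. For $u\in I_\alpha$, the element
$$
\Phi(u)=(ua_c)\,dt_c
$$
is therefore the same for all $c$ with $ua_c\in\mathcal O_L$. This defines an $\mathcal O_L$-linear map $\Phi:I_\alpha\to\Omega$.

Suppose $h\in K[x]$ satisfies $\nu_c(h)\ge0$ for some $c\in C$. Then $H(T)=h(c+a_cT)$ lies in $\mathcal O_K[T]$, with $H(t_c)=h(\eta)$ and $H'(t_c)=a_ch'(\eta)$. The chain rule gives
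$$
h'(\eta)\in I_\alpha\qquad\text{and}\qquad\Phi(h'(\eta))=d(h(\eta)).\tag{2}
$$
Apply this to $h=g/b$, where $c\in C$ and $b\in K$ has value $\nu_c(g)$. The elements $g'(\eta)/b$ generate $I_\beta$, and $h(\eta)=0$. Hence $I_\beta\subseteq I_\alpha$ and $\Phi(I_\beta)=0$, so $\Phi$ descends to $I_\alpha/I_\beta$.

**Step 2: a map $\Omega\to I_\alpha/I_\beta$.** Each element of $\mathcal O_L$ is $f(\eta)$ for a unique $f\in K[x]$ of degree $<n$. By Lemma 2, formula (2) applies to $h=f$. So we have an $\mathcal O_K$-linear map
$$
D:\mathcal O_L\to I_\alpha/I_\beta,\qquad D(f(\eta))=f'(\eta)+I_\beta .
$$
To check the Leibniz rule, take $f_1(\eta),f_2(\eta)\in\mathcal O_L$ with $\deg f_i<n$, and divide by $g$:
$$
f_1f_2=r+qg,\qquad \deg r<n,\quad\deg q<n.\tag{3}
$$
Then $r$ is the representative of the product $f_1(\eta)f_2(\eta)$. Differentiating (3) at $\eta$ gives
$$
f_1(\eta)f_2'(\eta)+f_2(\eta)f_1'(\eta)=r'(\eta)+q(\eta)g'(\eta).
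$$
We must show that $q(\eta)g'(\eta)\in I_\beta$.

Evaluate (3) at some $c\in C$ close enough to $\eta$ for Lemma 2 to apply to $f_1,f_2,r,q$ and $g$. Then $f_1(c)$, $f_2(c)$ and $r(c)$ lie in $\mathcal O_K$, and hence so does $q(c)g(c)$. Therefore
$$
vq(\eta)=vq(c)\ge-vg(c)=-\nu_c(g),
$$
which gives $q(\eta)g'(\eta)\in I_\beta$. Thus $D$ is an $\mathcal O_K$-derivation. It induces an $\mathcal O_L$-linear map $\Psi:\Omega\to I_\alpha/I_\beta$ with $\Psi\circ d=D$.

**Step 3: the maps are inverse.** By (2), $\Phi\Psi$ fixes every generator $d(f(\eta))$ of $\Omega$. Since $n\ge2$, we have $D(t_c)=a_c^{-1}+I_\beta$, and so
$$
\Psi\Phi(u)=ua_c\,D(t_c)=u+I_\beta .
$$
This proves Theorem 1. ∎

The proof shows that $I_\beta=\ker(\Phi:I_\alpha\to\Omega)$, which does not depend on $C$. In the pure defect case, uniqueness of the extension of $v$ gives $v(c-\theta)=\gamma_c$ for every root $\theta$ of $g$. Hence $\nu_c(g)=vg(c)=n\gamma_c$ for $c$ close to $\eta$. This recovers the explicit formula of [NS, §5.2]: the elements $g'(\eta)/(\eta-c)^n$ generate $I_\beta$.

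## 4. The vanishing criterion

The other principal result of [NS] characterizes $\Omega=0$ by minimal key polynomials. Its proof there uses structure theorems of Nart and Novacoski [NN], with different theorems for the pure defect and branched cases. We replace these by Lemma 2, applied to a derivative.

We first recall the definitions. Fix an extension of $v$ to an algebraic closure of $L$. For nonconstant $f\in K[x]$, let $\delta(f)$ be the maximum of $v(\eta-\theta)$ over the roots $\theta$ of $f$. A monic nonconstant $Q\in K[x]$ is a *key polynomial* if $\delta(f)<\delta(Q)$ whenever $0<\deg f<\deg Q$. Let $\mathcal K$ be the set of key polynomials of least degree $>1$.

In this section $c$ ranges over $C$. As in [NS], $C$ is a singleton in the purely inertial case. Write the Taylor expansion of $F\in K[x]$ as $F=\sum_\ell F_\ell(c)(x-c)^\ell$, where $F_\ell\in K[x]$ is the $\ell$-th Hasse derivative. For a set $S$ of positive integers, put
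$$
F_{c,S}=F(c)+\sum_{\ell\in S}F_\ell(c)(x-c)^\ell .
$$
A polynomial $F\in\mathcal K$ is *minimal, with exponent set $B$*, if:

* $F_{c,B}\in\mathcal K$ for $c$ close to $\eta$;
* for each $\ell\in B$, we have $F_{c,B\setminus\{\ell\}}\notin\mathcal K$ for cofinally many $c$.

These conditions force $B\subseteq\{1,\dots,\deg F\}$.

**Theorem 3** ([NS, Proposition 6.6 and Theorem 6.8]). *In the situation of Theorem 1, let $p=\operatorname{char}Kv>0$, and let $F$ be minimal with exponent set $B$. Then $\Omega=0$ if and only if some element of $B$ is prime to $p$. In the pure immediate case, this is also equivalent to $1\in B$.*

*Proof in the purely inertial case.* The maximum of $v(\eta-K)$ is $0$, so every nonlinear key polynomial has $\delta>0$. If $\delta(f)>0$, scale $f$ so that the least value of its coefficients is $0$. Its reduction is then nonzero and vanishes at $\bar\eta$, so it is divisible by $\bar g$. Conversely, a monic lift $G$ of $\bar g$ has $vG(\eta)>0$, hence $\delta(G)>0$.

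It follows that $\mathcal K$ consists of the monic lifts of $\bar g$. So $B$ is the set of positive exponents occurring in the expansion of $\bar g$ in powers of $x-\bar c$. Now $\Omega\cong\mathcal O_L/(g'(\eta))$ vanishes exactly when $\bar g'\ne0$, that is, when one of these exponents is prime to $p$.

*Proof in the pure immediate case.* Call a root $\theta$ *near* if $v(\eta-\theta)>\gamma_c$ for all $c$. Let $f\neq0$. By (1), for $c$ close to $\eta$, the value $vf(c)$ increases strictly with $\gamma_c$ if $f$ has a near root, and is constant otherwise. So $f$ has no near root if $\deg f<n$. On the other hand, $g$ has a near root, and so does every nonlinear key polynomial. Hence $\mathcal K$ consists of the monic polynomials of degree $n$ with a near root.

Discarding an initial part of $C$, we may assume that $\nu_c(g)=vg(c)$ on $C$ and that this value increases strictly with $\gamma_c$. Call $u\in L$ *small* if $vu>vg(c)$ for all $c\in C$. The small elements form an $\mathcal O_L$-module. Put $m_\ell(c)=F_\ell(c)(\eta-c)^\ell$ for $1\le\ell\le n$.

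**(a)** *A monic $G$ of degree $n$ lies in $\mathcal K$ if and only if $G(\eta)$ is small.*

Lemma 2 gives $v(G(c)-g(c))=vG(\eta)$ for $c$ close to $\eta$. If $G(\eta)$ is small, then $vG(c)=vg(c)$ eventually, and this increases strictly. Otherwise $vG(c)$ is eventually the constant $vG(\eta)$.

**(b)** *We have $\ell\notin B$ if and only if $m_\ell(c)$ is small for $c$ close to $\eta$.*

For $c$ close to $\eta$, the sum $\sum_{\ell\notin B}m_\ell(c)=F(\eta)-F_{c,B}(\eta)$ is small by (a). By Lemma 2, its nonzero terms have values $vF_\ell(\eta)+\ell\gamma_c$. Two of these agree for at most one value of $\gamma_c$. So they are eventually distinct, and then every term is small.

Conversely, suppose $m_\ell(c)$ is eventually small. Then $\ell\ne n$ by (a), because $(x-c)^n\notin\mathcal K$. So (a) gives $F_{c,B\setminus\{\ell\}}\in\mathcal K$ eventually, and therefore $\ell\notin B$.

**(c)** *We have $\Omega\ne0$ if and only if $(\eta-c)F'(\eta)$ is small for $c$ close to $\eta$.*

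By Theorem 1, $\Omega\ne0$ exactly when $(\eta-c)^{-1}\notin I_\beta$ for $c$ close to $\eta$. This says that $(\eta-c)g'(\eta)$ is small. The difference $r=F-g$ has degree $<n$, so eventually
$$
v\big((\eta-c)r'(\eta)\big)\ge\nu_c(r)=vr(\eta)=vF(\eta).
$$
Since $F(\eta)$ is small, we may replace $g'$ by $F'$.

To finish, apply Lemma 2 to $F'=\sum_{\ell\ge1}\ell F_\ell(c)(x-c)^{\ell-1}$. For $c$ close to $\eta$, it gives
$$
v\big((\eta-c)F'(\eta)\big)=vm_1(c)=\min_{1\le\ell\le n}v\big(\ell\,m_\ell(c)\big).
$$
Integers prime to $p$ have value $0$. So (b) and (c) yield
$$
1\notin B\ \Longrightarrow\ \Omega\neq0\ \Longrightarrow\ B\subseteq p\mathbb Z\ \Longrightarrow\ 1\notin B .
$$
The three conditions are therefore equivalent. ∎

## 5. A remark on scope

The paper [NS] also discusses *purely ramified* extensions, those with $vL/vK$ cyclic of order $n$. They are excluded from its Theorems 5.10 and 6.8. In fact no formula of the shape in Theorem 1 holds for all of them, so the description in [NS, §6.5] needs a further hypothesis.

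Let $k$ have characteristic $p>0$. Give $L=k(s,y)$ the monomial valuation with $vs=(1,0)$ and $vy=(0,1)$ in lexicographically ordered $\mathbb Z^2$. Put $K=k(y^p,s^py)$. Then $[L:K]=p^2$, and $vL/vK$ is cyclic of order $p^2$.

We have $s^p\,dy=d(s^py)=0$. But $dy\ne0$, because $\partial/\partial y$ is an $\mathcal O_K$-derivation of $\mathcal O_L/y^p\mathcal O_L=k[y]/(y^p)$. Also $\Omega\otimes_{\mathcal O_L}L=\Omega_{L|K}\ne0$, since $L|K$ is inseparable. So $\Omega$ is neither torsion nor torsion-free. A quotient $I/J$ of $\mathcal O_L$-submodules of $L$, however, is torsion if $J\ne0$ and torsion-free if $J=0$.
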